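# The Galois modules $K_mE/p^s$ in characteristic $p$, for every finite Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mináč, Schultz and Swallow determined the Galois module $K_mE/p^sK_mE$ when $E/F$ is cyclic of $p$-power degree and of characteristic $p$. We determine exactly which modules occur for an arbitrary finite Galois group. On the $p$-adic completion, the only constraints are absence of torsion, Hilbert 90, and the presence of a free summand of full rank. We give explicit decompositions for groups with cyclic Sylow $p$-subgroup and for the Klein four-group. For odd $p$ and a noncyclic Sylow $p$-subgroup, we show that $K_mE/p$ need not be a direct sum of finite modules.

## 1. Introduction

Throughout, $p$ is a prime, $m\ge1$, $G$ is a finite group, and $S$ is a Sylow $p$-subgroup of $G$. A *$G$-extension* is a Galois extension of fields with group $G$. We write $K_m$ for Milnor $K$-theory and put
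$$k_mE=K_mE/p,\qquad \widehat K_mE=\varprojlim_s K_mE/p^s,\qquad N_H=\sum_{h\in H}h\quad(H\le G).$$

### Previous results

Suppose that $\operatorname{char}F=p$ and that $G$ is a cyclic $p$-group. Bhandari, Lemire, Mináč and Swallow [BLMS] proved that $k_mE$ is a direct sum of modules $\mathbb F_p[G/H]$. Mináč, Schultz and Swallow [MSS1] extended this to $K_mE/p^s$ and $\widehat K_mE$, with multiplicities given by norm groups. They also gave examples in which all multiplicities are nonzero. To my knowledge these remain the best results for general $m$ in characteristic $p$.

Later work on power classes treats the following cases.

- The module $E^\times/E^{\times p^s}$ for cyclic $p$-groups, in any characteristic [MSS2].
- The module $E^\times/E^{\times2}$ for the Klein four-group in characteristic $\ne2$, where at most nine indecomposable types occur [CMSS].
- The Kummer or Artin–Schreier module for any $p$-group, when the maximal pro-$p$ Galois group of $F$ is free of finite rank [HMNST].

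For unit groups of number fields, with $p$ odd and $G$ a $p$-group, Kataoka and Ozaki [KO] recently determined which lattices occur up to free summands.

### New results

A *complete module* is a torsion-free, $p$-adically complete and separated $\mathbb Z_pG$-module $M$. Put $\overline M=M/pM$. The *rank* of $M$ is $\dim_{\mathbb F_p}\overline M$, and a *lattice* is a complete module of finite rank. A $G$-module $M$ is *coflasque* if $H^1(H,M)=0$ for all $H\le G$.

Let $\widehat\bigoplus$ denote the $p$-adically completed direct sum. (The sums in the description of $\widehat K_mE$ in [MSS1] should also be read this way.) For a cardinal $\kappa$, put $\Phi_\kappa=\widehat\bigoplus_\kappa\mathbb Z_pG$.

**Theorem A.** *Let $G$ be any finite group and $\kappa$ an infinite cardinal. For a $\mathbb Z_pG$-module $N$, the following are equivalent.*

1. *$N\cong\widehat K_mE$ for a $G$-extension $E/F$ of characteristic $p$ with $|F|=\kappa$ and $[F:F^p]\ge p^m$.*
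2. *$N\cong M\oplus\Phi_\kappa$ for a coflasque complete module $M$ of rank at most $\kappa$.*

*If $[F:F^p]<p^m$, then $\widehat K_mE=0$. Consequently, for every $s\geq 1$, the nonzero modules $K_mE/p^s$ arising from $G$-extensions of characteristic $p$ are exactly the modules*
$$M/p^sM\ \oplus\ \big((\mathbb Z/p^s)G\big)^{(\kappa)}$$
*with $M$ and $\kappa$ as in* (2).

The implication (2)⇒(1) is the main new result. It prescribes the whole module, for all $s$ at once. Even for cyclic $G$ it is stronger than the examples of [MSS1].

The next two theorems compute the module of a given extension. A *trivial source lattice* is a direct summand of a permutation lattice. The indecomposable ones are parametrized by conjugacy classes of pairs $(Q,U)$, where $Q\le G$ is a $p$-subgroup with normalizer $\mathcal N(Q)$, and $U$ is an indecomposable projective $\mathbb F_p[\mathcal N(Q)/Q]$-module [Br]. Write $T(Q,U)$ for the corresponding lattice.

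**Theorem B.** *Suppose that $S$ is cyclic, and let $E/F$ be a $G$-extension of characteristic $p$. Then $\widehat K_mE$ is a completed direct sum of lattices $T(Q,U)$. The multiplicity of $T(Q,U)$ is the multiplicity of $U$ as a direct summand of*
$$k_m(E^Q)\big/N_{E^{Q'}/E^Q}\,k_m(E^{Q'}),$$
*where $Q'$ is the subgroup of index $p$ in $Q$. For $Q=1$ this quotient means $k_mE$.*

For $G=\{1,\sigma_1,\sigma_2,\sigma_3\}\cong(\mathbb Z/2)^2$, put $H_i=\langle\sigma_i\rangle$ and define the rank five lattice
$$\Theta=\Big(\bigoplus_{i=1}^3\mathbb Z_2[G/H_i]\Big)\Big/\mathbb Z_2\cdot(\text{sum of the six cosets}).$$

**Theorem C.** *Let $E/F$ be a $(\mathbb Z/2)^2$-extension of characteristic $p=2$. Put $V=k_mF$, $V_i=N_{E^{H_i}/F}\,k_m(E^{H_i})$ and $W=N_{E/F}\,k_mE$. Then $\widehat K_mE$ is a completed direct sum of the following six indecomposable lattices, where $\{i,j,l\}=\{1,2,3\}$.*

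| lattice | multiplicity |
|---|---|
| $\mathbb Z_2G$ | $\dim W$ |
| $\mathbb Z_2[G/H_i]$ | $\dim V_i/(V_i\cap(V_j+V_l))$ |
| $\mathbb Z_2$ | $\dim V/(V_1+V_2+V_3)$ |
| $\Theta$ | $\dim (V_1\cap(V_2+V_3))/W$ |

*More generally, if $p=2$ and $S\cong(\mathbb Z/2)^2$, then $\widehat K_mE$ is a completed direct sum of lattices from a finite list depending only on $G$.*

Reduction modulo $p^s$ turns these decompositions into ordinary direct sum decompositions of $K_mE/p^s$. Theorem A also determines the possible multiplicities. When $k_mE\neq0$, each indecomposable projective occurs exactly $|F|$ times, and the other multiplicities in Theorem B and in the table can be arbitrary cardinals $\le|F|$.

**Theorem D.** *Fix $G$, $p$ and $m$.*

1. *The module $k_mE$ is a direct summand of a permutation module for every $G$-extension of characteristic $p$ if and only if $S$ is cyclic.*
2. *Suppose that $G$ has a subquotient $(\mathbb Z/p)^d$ with $(d-1)(p-1)\ge2$. Then, in every characteristic, finite indecomposable summands of unbounded dimension occur in the modules $k_mE$. Moreover, in every characteristic there is a $G$-extension for which $k_mE$ is not a summand of any direct sum of finite modules.*
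3. *Let $p$ be odd and $G=(\mathbb Z/p)^2$. There are two $G$-extensions of characteristic $p$ whose systems of norm groups $\big(k_mF;\ N_{E^H/F}\,k_m(E^H),\ H\le G\big)$ are isomorphic, but whose modules $k_mE$ are not.*

Thus, for odd $p$, a decomposition theorem with finitely many lattice types holds exactly when $S$ is cyclic. For $p=2$, I do not decide this finiteness question when $S$ is noncyclic, has order greater than $4$, and has no subquotient $(\mathbb Z/2)^3$. Theorems A and D(1) do cover those groups.

### Tools

We use two theorems about a field $L$ of characteristic $p$.

- **Izhboldin [I].** The group $K_mL$ has no $p$-torsion.
- **Bloch–Kato–Gabber [BK].** The map $d\log$ identifies $k_mL$ with the kernel of the Artin–Schreier operator $\wp:\Omega^m_L\to\Omega^m_L/d\Omega_L^{m-1}$.

The splitting argument in Lemma 4.1 is familiar from the theory of tori and multiplicative invariants [CTS, Sa]. Infinite towers of generic extensions are used as in Merkurjev's work [Me]. Our construction carries a homomorphism $E^\times\to M$ up such a tower and forces its kernel modulo $p$ to become projective.

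In finite rank, the algebra behind Theorem B goes back to Endo and Miyata [EM] (see also [TW]). The algebra behind Theorem C is closely related to the classification of tori with biquadratic splitting field [CTS, Ku].

## 2. Complete modules

Lifting a basis of $\overline M$ identifies a complete module $M$, as a $\mathbb Z_p$-module, with some $\widehat\bigoplus\mathbb Z_p$. Hence a homomorphism $f:M\to M'$ of complete modules has the following properties.

- If $\bar f$ is bijective, so is $f$.
- If $\bar f$ is injective, then $f$ is a $\mathbb Z_p$-split injection, and its cokernel is complete.
- If $\bar f$ is surjective, then $f$ is a $\mathbb Z_p$-split surjection, and its kernel is complete with reduction $\ker\bar f$.

The group $H^1(H,M)$ is killed by a power of $p$, and its $p$-torsion is the cokernel of $M^H\to\overline M^H$. Therefore
$$M\text{ is coflasque}\iff M^H\to\overline M^H\text{ is onto for all }H\le G.\tag{2.1}$$
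In particular, completed direct sums of coflasque complete modules are coflasque. Permutation modules over $\mathbb Z$ or $\mathbb Z_p$ are coflasque by Shapiro's lemma. Induction preserves coflasqueness, and so does inflation of torsion-free modules.

**Lemma 2.1.** *Let $\Gamma$ be a $\mathbb Z_p$-algebra that is free of finite rank over $\mathbb Z_p$. Let $P$ be a torsion-free, $p$-adically complete and separated right $\Gamma$-module with $P/pP$ projective over $\Gamma/p$. Then $P\cong\widehat\bigoplus e_i\Gamma$, where the $e_i$ belong to a finite set of primitive idempotents. The same holds for left modules.*

*Proof.* A projective module over the finite ring $\Gamma/p$ is a direct sum of principal indecomposables $\bar e_i(\Gamma/p)$. Lift the idempotents to $\Gamma$ and the generators to elements of $Pe_i$. The resulting map $\widehat\bigoplus e_i\Gamma\to P$ is bijective modulo $p$, hence bijective. ∎

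Call a complete module $P$ *c-projective* if $\overline P$ is projective over $\mathbb F_pG$.

**Lemma 2.2.**

1. *If $P$ is c-projective of rank $\le\kappa$, with $\kappa$ infinite, then $P\oplus\Phi_\kappa\cong\Phi_\kappa$.*
2. *If $P$ is c-projective and $M$ is complete, every homomorphism $P\to M$ that is injective modulo $p$ splits over $G$.*
3. *Let $f:M\to M'$ be a homomorphism of complete modules with $\bar f$ onto, and put $C=\ker\bar f$. If $C^S=N_SC$, then $M\cong M'\oplus P$ with $P$ c-projective.*

*Proof.* (1) By Lemma 2.1, both sides are completed sums of $\kappa$ copies of each indecomposable projective lattice.

(2) The module $\Phi_\kappa$ is induced from the trivial group, and $P$ is a summand of it for large $\kappa$. Hence $\mathrm{id}_P=\sum_g g\varphi g^{-1}$ for some $\mathbb Z_p$-linear endomorphism $\varphi$ of $P$. If $\rho:M\to P$ is a $\mathbb Z_p$-linear retraction, then $\sum_g g\varphi\rho g^{-1}$ is an equivariant one.

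(3) An $\mathbb F_pS$-module with one vanishing Tate cohomology group is free [Se, Ch. IX, Thm. 5]. So $C$ is free over $\mathbb F_pS$, and hence projective over $\mathbb F_pG$. Apply (2) to $P=\ker f$. ∎

## 3. Proof of Theorem A, (1)⇒(2)

In this section $E/F$ is a $G$-extension of characteristic $p$. By Izhboldin's theorem, $\widehat K_mE$ is a complete module, and $\widehat K_mE/p^s=K_mE/p^s$. The following descent property is well known.

**Proposition 3.1.** *For every $H\le G$, the map $k_m(E^H)\to(k_mE)^H$ is bijective. The module $\widehat K_mE$ is coflasque.*

*Proof.* For the first assertion we may take $H=G$. Separability gives $E=E^p\otimes_{F^p}F$ and
$$\Omega_E^j=E\otimes_F\Omega_F^j=E^p\otimes_{F^p}\Omega_F^j.$$
Since $d$ is $E^p$-linear, it follows that
$$\Omega^m_E/d\Omega_E^{m-1}=E^p\otimes_{F^p}\big(\Omega^m_F/d\Omega^{m-1}_F\big).$$
Taking $G$-invariants of the operator $\wp$ for $E$ therefore gives the operator $\wp$ for $F$. Its kernel is $k_mF$, which proves the first assertion.

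Thus $(k_mE)^H$ is generated by symbols with entries in $E^H$. These lift to $H$-invariant elements of $\widehat K_mE$, so (2.1) applies. ∎

We identify $k_m(E^H)$ with $(k_mE)^H$. For $H\le H'$, the norm $N_{E^H/E^{H'}}$ then becomes the transfer $\operatorname{tr}_H^{H'}=\sum_{g\in H'/H}g$.

If $[F:F^p]<p^m$, then $\Omega_E^m=0$, so $k_mE=0$ and $\widehat K_mE=0$. The other case is as follows.

**Proposition 3.2.** *If $[F:F^p]\ge p^m$, then $\kappa=|F|$ is infinite and $\Phi_\kappa$ is a direct summand of $\widehat K_mE$.*

*Proof.* The field $F$ is imperfect, hence infinite. Choose $t_1,\dots,t_m\in F$ with
$$\omega=dt_1\wedge d\log t_2\wedge\dots\wedge d\log t_m\ne0,$$
and write $E=F(\theta)$ with $\theta\neq0$. Then $\omega\ne0$ in $\Omega^m_E$, and in particular $t_1\notin E^p$. For $c\in F$, put
$$\xi_c=\{t_1-c^p\theta^p,t_2,\dots,t_m\}\in k_mE.$$
For $0\ne\lambda=\sum\lambda_gg\in\mathbb F_pG$, we have
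$$d\log(\lambda\xi_c)=f_\lambda(c^p)\,\omega,\qquad f_\lambda(X)=\sum_g\frac{\lambda_g}{t_1-X\,g(\theta)^p}.$$
The points $t_1/g(\theta)^p$ are distinct, so $f_\lambda$ has a pole and is nonconstant. Hence the map $c\mapsto\lambda\xi_c$ has finite fibres.

By Zorn's lemma, choose $J\subseteq F$ maximal such that $(\xi_c)_{c\in J}$ is linearly independent over $\mathbb F_pG$. Let $D$ be the span of this family. The set of $c$ such that $\lambda\xi_c\in D$ for some $\lambda\neq0$ is finite if $J$ is finite, and has cardinality at most $|J|$ otherwise. By maximality this set is all of $F$. So $|J|=\kappa$.

Lifting the $\xi_c$ for $c\in J$ gives a map $\Phi_\kappa\to\widehat K_mE$ that is injective modulo $p$. It splits by Lemma 2.2(2). ∎

A complement to $\Phi_\kappa$ is coflasque by Proposition 3.1, and its rank is at most $|k_mE|\le\kappa$. This proves (1)⇒(2).

## 4. Realization in degree one

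**Lemma 4.1.** *Let $G$ act on a unique factorization domain $R$ with fraction field $K$, and let $M$ be a coflasque $\mathbb ZG$-module. Every equivariant homomorphism $R^\times\to M$ extends equivariantly to $K^\times$.*

*Proof.* The group $K^\times/R^\times$ is free abelian on the nonzero principal prime ideals, which $G$ permutes. So it has the form $\bigoplus_i\mathbb Z[G/H_i]$. The obstruction to extending lies in
$$\operatorname{Ext}^1_{\mathbb ZG}(K^\times/R^\times,M)=\prod_iH^1(H_i,M)=0.\qquad∎$$

Fix an infinite cardinal $\kappa$ and a coflasque complete module $M$ of rank $\le\kappa$. A *marked field* is a pair $(E,r)$, where $E$ is a field of characteristic $p$ and cardinality $\kappa$ with a faithful $G$-action, and $r:E^\times\to M$ is an equivariant homomorphism. An extension of marked fields must extend both the action and $r$. We use the same letter $r$ for the extended map.

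**Lemma 4.2.** *Let $(E,r)$ be a marked field. Each of the following can be achieved in some extension of $(E,r)$.*

- (a) *Given $z\in M$, there is an element $x$ with $r(x)=z$.*
- (b) *Given $z,w\in M^S$, there is an $S$-invariant element $t\ne0,1$ with $r(t)=z$ and $r(1-t)=w$.*
- (c) *Given $a\in(E^S)^\times$ with $r(a)=0$, there is an element $y$ with $\prod_{\sigma\in S}\sigma(y)=a$ and $r(y)=0$.*

*Proof.* In each case we construct a finitely generated factorial $E$-algebra $R$ with a $G$-action extending that on $E$, and we extend $r$ equivariantly to $R^\times$. Lemma 4.1 then makes $\operatorname{Frac}R$ a marked field. The group $G$ acts on all indices by left translation.

(a) Take $R=E[x_g^{\pm1}:g\in G]$. Then $R^\times=E^\times\oplus\mathbb ZG$. Put $r(x_g)=gz$ and $x=x_1$.

(b) Take $R=E[t_c,\,t_c^{-1},\,(1-t_c)^{-1}:c\in G/S]$. Its unit group is the product of $E^\times$ and the free abelian group on the elements $t_c$ and $1-t_c$. Put $r(t_{gS})=gz$, $r(1-t_{gS})=gw$, and $t=t_S$.

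(c) Take
$$R=E[y_g^{\pm1}:g\in G]\Big/\Big(\prod_{\sigma\in S}y_{g\sigma}-g(a)\ :\ gS\in G/S\Big).$$
The group $G$ permutes the relations. Eliminating one variable in each coset shows that $R$ is a Laurent polynomial ring over $E$. Thus $R^\times$ is the quotient of $E^\times\oplus\mathbb ZG$ by the relations $\prod_\sigma y_{g\sigma}=g(a)$. Since $r(g(a))=0$, setting $r(y_g)=0$ defines an equivariant extension of $r$ to $R^\times$. Put $y=y_1$. ∎

**Proposition 4.3.** *There is a $G$-extension $E/F$ of characteristic $p$ and cardinality $\kappa$ such that $\widehat K_1E\cong M\oplus P$ with $P$ c-projective, and $\widehat K_jE$ is c-projective for all $j\ge2$.*

*Proof.* Let $k$ be a field of characteristic $p$ and cardinality $\kappa$. Start with $k(x_g:g\in G)$, with the permutation action and $r=0$.

The union of a nonempty chain of at most $\kappa$ marked fields is a marked field. By transfinite induction, any set of at most $\kappa$ tasks from Lemma 4.2 can therefore be solved in a single extension. Since $|\overline M|\le\kappa$, part (a) gives a marked field $E_0$ for which $E_0^\times\to\overline M$ is onto.

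Now construct marked fields $E_0\subseteq E_1\subseteq\cdots$ with the following two properties.

- (i) For all $a,b\in(E_n^S)^\times$, there is $t\in E_{n+1}^S\setminus\{0,1\}$ with $r(t)=r(a)$ and $r(1-t)=r(b)$.
- (ii) For every $a\in(E_n^S)^\times$ with $r(a)\in pM$, there are $u,y\in E_{n+1}^\times$ with $a=u^p\prod_{\sigma\in S}\sigma(y)$ and $r(y)=0$.

Property (i) is an instance of (b). For (ii), write $r(a)=pz$. As $M$ is torsion-free, $z\in M^S$. Use (b) to adjoin an $S$-invariant $u$ with $r(u)=z$, and then apply (c) to $au^{-p}$.

Put $E=\bigcup_nE_n$ and $F=E^G$.

*Degree one.* Since $M$ is complete, $r$ induces a map $\widehat K_1E\to M$, which is onto modulo $p$. Let $C$ be the kernel of $k_1E\to\overline M$. By Proposition 3.1, an element of $C^S$ has the form $\{a\}$ with $a\in(E^S)^\times$ and $r(a)\in pM$. By (ii), $\{a\}=N_S\{y\}$ with $\{y\}\in C$. Thus $C^S=N_SC$, and Lemma 2.2(3) gives $\widehat K_1E\cong M\oplus P$.

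*Degrees $j\ge2$.* By Proposition 3.1, $(k_jE)^S$ is generated by symbols $\{a,b\}\eta$ with $a,b\in(E^S)^\times$ and $\eta\in k_{j-2}(E^S)$. Choose $t$ as in (i). The elements $a/t$ and $b/(1-t)$ are $S$-invariant and lie in $\ker r$. By (ii), there are $y,y'\in E^\times$ with
$$\{a/t\}=N_S\{y\},\qquad\{b/(1-t)\}=N_S\{y'\}\qquad\text{in }k_1E.$$
The Steinberg relation $\{t,1-t\}=0$ now gives
$$\{a,b\}\eta=\{a/t,b\}\eta+\{t,b/(1-t)\}\eta=N_S\big(\{y,b\}\eta+\{t,y'\}\eta\big).$$
So $(k_jE)^S=N_S\,k_jE$. Apply Lemma 2.2(3) with $M'=0$. ∎

## 5. Raising the degree

**Lemma 5.1.** *Let $E/F$ be a $G$-extension of characteristic $p$ and infinite cardinality $\kappa$. There is a $G$-extension $E'/F'$ of characteristic $p$ and cardinality $\kappa$ such that, for all $j\ge2$,*
$$\widehat K_jE'\cong\widehat K_jE\oplus\widehat K_{j-1}E\oplus P_j$$
*with $P_j$ c-projective.*

*Proof.* Let $F'$ be the henselization of $F(t)$ for the $t$-adic valuation, and put $E'=E\otimes_FF'$. This is an unramified $G$-extension of cardinality $\kappa$. For each $H\le G$, the field $E'^H$ is henselian with uniformizer $t$ and residue field $E^H$.

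For a discretely valued field $L$ with uniformizer $t$ and residue field $\ell$, specialization and residue give a surjection
$$K_jL\to K_j\ell\oplus K_{j-1}\ell.$$
Its kernel is generated by the symbols $\{u,a_2,\dots,a_j\}$ with $u$ a principal unit [GS, Prop. 7.1.7]. By right exactness, the same holds modulo $p$. For $L=E'$ the map is equivariant, and it is compatible with the corresponding map for $L=E'^S$.

Let $C=\ker(k_jE'\to k_jE\oplus k_{j-1}E)$. By Proposition 3.1,
$$C^S=\ker\big(k_j(E'^S)\to k_j(E^S)\oplus k_{j-1}(E^S)\big).$$
So $C^S$ is generated by symbols $\{u,a_2,\dots,a_j\}$ with entries in $E'^S$ and $u$ a principal unit.

Choose $\beta\in E$ with $\operatorname{Tr}_{E/E^S}\beta=1$. The polynomial
$$\prod_{\sigma\in S}(1+X\sigma(\beta))-u=(1-u)+X+\cdots$$
has the simple root $0$ modulo $t$. By Hensel's lemma it has a root $x$ in the maximal ideal of the valuation ring of $E'^S$. Then
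$$\{u,a_2,\dots,a_j\}=N_S\{1+x\beta,a_2,\dots,a_j\}\in N_SC.$$
Lemma 2.2(3) finishes the proof. ∎

**Proof of Theorem A, (2)⇒(1).** The module $N=M\oplus\Phi_\kappa$ is coflasque of rank $\kappa$. We claim that for each $m\ge1$ there is a $G$-extension $E/F$ of characteristic $p$ and cardinality $\kappa$ such that

- $\widehat K_mE\cong N\oplus P$ with $P$ c-projective, and
- $\widehat K_jE$ is c-projective for all $j>m$.

For $m=1$ this is Proposition 4.3, applied to $N$. Lemma 5.1 gives the step from $m$ to $m+1$.

The rank of $P$ is at most $|k_mE|\le\kappa$. By Lemma 2.2(1),
$$\widehat K_mE\cong M\oplus\Phi_\kappa\oplus P\cong N.$$
Since $N\ne0$, we have $[F:F^p]\ge p^m$. ∎

## 6. Explicit decompositions

**Lemma 6.1.** *Let $M$ be a complete module whose restriction to $S$ is a completed direct sum of summands of a fixed $\mathbb Z_pS$-lattice $T_0$. Then $M$ is a completed direct sum of indecomposable summands of $T=\operatorname{Ind}_S^GT_0$.*

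*Proof.* Since $[G:S]$ is a unit in $\mathbb Z_p$, the module $M$ is a summand of $\operatorname{Ind}_S^GM$. Hence it is a summand of a completed sum of copies of $T$. Such a sum is $T\otimes_{\mathbb Z_p}B$ with $B=\widehat\bigoplus\mathbb Z_p$.

Put $\Gamma=\operatorname{End}_G(T)$ and $h=\operatorname{Hom}_G(T,-)$. As $B$ is flat, $h(T\otimes B)=\Gamma\otimes B$. The evaluation map $h(Y)\otimes_\Gamma T\to Y$ is therefore bijective for $Y=T\otimes B$, and so also for its summand $Y=M$.

Lemma 2.1 applies to the summand $h(M)$ of $\Gamma\otimes B$. It gives a finite decomposition $h(M)\cong\bigoplus_e e\Gamma\otimes B_e$, where the $e$ are primitive idempotents and each $B_e$ is a completed sum of copies of $\mathbb Z_p$. Hence $M\cong\bigoplus_e eT\otimes B_e$. ∎

**Proof of Theorem B.** By [BLMS], $k_mE\cong\bigoplus_i\mathbb F_p[S/Q_i]$ as an $S$-module, for certain subgroups $Q_i\le S$. By Proposition 3.1, the generator of the $i$-th summand lifts to a $Q_i$-invariant element of $\widehat K_mE$. The resulting map $\widehat\bigoplus_i\mathbb Z_p[S/Q_i]\to\widehat K_mE$ is bijective modulo $p$, hence bijective. Lemma 6.1 now gives the decomposition over $G$.

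The Brauer quotient of an $\mathbb F_pG$-module $D$ is
$$D(Q)=D^Q\Big/\sum_{R<Q}\operatorname{tr}_R^QD^R.$$
For a trivial source lattice $T$, the multiplicity of $T(Q,U)$ in $T$ equals the multiplicity of $U$ as a summand of $\overline T(Q)$ [Br, §3]. Brauer quotients commute with direct sums, and multiplicities in direct sums of finite modules are well defined by Azumaya's theorem. So the same formula holds for $\widehat K_mE$.

Finally, every proper subgroup of $Q$ lies in $Q'$. Proposition 3.1 therefore identifies $(k_mE)(Q)$ with the quotient in the statement. ∎

**Proof of Theorem C.** Let $G=(\mathbb Z/2)^2$ and write $\operatorname{tr}_i=\operatorname{tr}_{H_i}^G$. For a coflasque complete module $M$, put
$$V(M)=\overline M^G,\qquad V_i(M)=\operatorname{tr}_i\overline M^{H_i},\qquad W(M)=N_G\overline M.$$
We prove the decomposition for every such $M$. By Proposition 3.1, this includes $\widehat K_mE$. We use (2.1) freely to lift invariants.

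*Step 1: the six lattices.* The defining sequence of $\Theta$ and Shapiro's lemma identify $H^1(H,\Theta)$ with the group of characters of $H$ that vanish on every $H\cap H_i$. This group is zero, so $\Theta$ is coflasque.

Let $e_i\in\Theta$ be the class of the coset $H_i$. Since $H^1(H,\mathbb Z_2)=0$, all $H$-invariants of $\Theta$ come from $\bigoplus\mathbb Z_2[G/H_i]$. It follows that $V(\Theta)$ is a plane, that $W(\Theta)=0$, and that the $V_i(\Theta)$ are the three distinct lines spanned by the elements $\operatorname{tr}_i\bar e_i$. This configuration is indecomposable, and every nonzero summand of $\overline\Theta$ has nonzero invariants. So $\overline\Theta$ and $\Theta$ are indecomposable.

For the five permutation lattices, $V$ is a line, and the subspaces are as follows.

- For $\mathbb Z_2G$, we have $W=V_1=V_2=V_3=V$.
- For $\mathbb Z_2[G/H_i]$, we have $V_i=V$ and $V_j=V_l=W=0$.
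- For $\mathbb Z_2$, all four subspaces vanish.

*Step 2: $V_i\cap V_j=W$ for $i\neq j$.* Clearly $W\subseteq V_i$. By symmetry, take $v\in V_1\cap V_2$. Choose $x_1\in M^{H_1}$ and $x_2\in M^{H_2}$ whose transfers reduce to $v$. Then $\operatorname{tr}_1x_1-\operatorname{tr}_2x_2=2y$ with $y\in M^G$. After replacing $x_1$ by $x_1-y$, we have $(1+\sigma_3)(x_1-x_2)=0$.

Since $H^1(H_3,M)=0$, there is $z\in M$ with $x_1-x_2=(1-\sigma_3)z$. Modulo $2$,
$$N_G\bar z=(1+\sigma_1)(\bar x_1-\bar x_2)=\operatorname{tr}_2\bar x_2=v.$$

*Step 3: a comparison map.* Let $D$ be the kernel of the sum map $\bigoplus_iV_i/W\to V/W$, and put $D_i=V_i\cap(V_j+V_l)$. By Step 2, $D$ projects isomorphically onto each $D_i/W$.

Choose bases of $W$, of $D$, of each $V_i/D_i$, and of $V/\sum V_i$, and choose representatives for their elements. A basis element of $D$ is represented by a triple $(v_1,v_2,v_3)$. Taking $v_1,v_2$ from each triple, together with all the other representatives, gives a basis of $V$.

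Let $T$ be the completed sum with the multiplicities in the table. Define $f:T\to M$ as follows. Send the generator of each permutation summand $\mathbb Z_2[G/H]$ to an element of $M^H$ whose transfer to $G$ reduces to the corresponding representative.

For a triple $(v_1,v_2,v_3)$, choose $x_i\in M^{H_i}$ with $\operatorname{tr}_i\bar x_i=v_i$. Then
$$\sum_i\operatorname{tr}_ix_i=2y+N_Gz\qquad\text{for some } y\in M^G,\ z\in M.$$
Replace $x_1$ by $x_1-y-(1+\sigma_1)z$. This changes $v_1$ only by an element of $W$, and it makes the sum zero. So $e_i\mapsto x_i$ defines $f$ on the corresponding copy of $\Theta$.

By Step 1, $f$ maps $V(T)$ bijectively onto $V(M)$, and it maps each $V_i(T)$ onto $V_i(M)$.

*Step 4: $f$ is bijective.* The kernel of $\bar f$ has no nonzero invariants, so it is zero. Regard $T$ as a submodule of $M$. Then $Y=M/T$ is complete. We have $T^G=M^G$, because this holds modulo $2$. Since $T$ is coflasque, $Y^H=M^H/T^H$ for all $H$. In particular $Y^G=0$, so $\sigma_2$ acts as $-1$ on $Y^{H_1}$.

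Let $q\in Y^{H_1}$, and lift it to $x\in M^{H_1}$. Since $V_1(T)=V_1(M)$, we have $\operatorname{tr}_1x=\operatorname{tr}_1t+2y$ with $t\in T^{H_1}$ and $y\in M^G=T^G$. Replacing $x$ by $x-t-y$, we may assume that $\operatorname{tr}_1x=0$.

Inflation embeds $H^1(G/H_1,M^{H_1})$ in $H^1(G,M)=0$. Hence $x\in(1-\sigma_2)M^{H_1}$, and so $q\in2Y^{H_1}$. Thus $Y^{H_1}$ is $2$-divisible, and it vanishes because $Y$ is separated.

Likewise $Y^{H_2}=Y^{H_3}=0$. Every $\sigma_i$ therefore acts on $Y$ as $-1$. The relation $\sigma_1\sigma_2=\sigma_3$ gives $2Y=0$, so $Y=0$.

The last assertion of Theorem C follows from Lemma 6.1. ∎

## 7. Proof of Theorem D

### A family of coflasque modules

Let $A=\langle g_1,\dots,g_d\rangle\cong(\mathbb Z/p)^d$ with $(d-1)(p-1)\ge2$. Let $I\subset\mathbb F_pA$ be the augmentation ideal. For an $\mathbb F_pA$-module $D$, put
$$\Sigma(D)=\{x\in D:I^2x=0\}.$$
This functor is left exact and commutes with direct sums.

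Let $k=\mathbb F_p(\tau)$ be a field of degree $n\ge d$ over $\mathbb F_p$. We allow $\tau$ to be transcendental, in which case $n=\aleph_0$. Define an $\mathbb F_pA$-module $X_\tau=k\oplus k$ by
$$g_i(x,y)=(x+\tau^{i-1}y,\ y).$$
Then $I^2X_\tau=0$. Since $1,\tau,\dots,\tau^{d-1}$ are linearly independent, $X_\tau^H=k\oplus0$ for every subgroup $H\ne1$.

**Lemma 7.1.** *The ring $\operatorname{End}_A(X_\tau)$ is local. If $\tau,\tau'$ are algebraic and $X_\tau\cong X_{\tau'}$, then they have the same minimal polynomial. If $X_\tau$ is a summand of a direct sum $\bigoplus_jD_j$, then it is isomorphic to a summand of some $D_j$.*

*Proof.* A homomorphism $X_\tau\to X_{\tau'}$ induces additive maps $\alpha$ on the invariants and $\beta$ on the quotients by the invariants. Commuting with $g_1$ gives $\alpha=\beta$. Commuting with $g_2$ gives $\alpha(\tau y)=\tau'\alpha(y)$. This proves the second assertion.

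For an endomorphism, it follows that $\alpha$ is multiplication by an element of $k$. The endomorphism is invertible exactly when that element is nonzero. So the nonunits form an ideal, and the ring is local.

For the last assertion, choose $0\ne x\in X_\tau$. It lies in a finite subsum. For $j$ in that subsum, let $\varphi_j$ be the composite $X_\tau\to D_j\to X_\tau$. Then $1-\sum\varphi_j$ kills $x$ and is a nonunit. By locality, some $\varphi_j$ is a unit. ∎

Choose an $\mathbb F_p$-basis $B$ of $k$. Let $L_\tau$ be the kernel of the surjection
$$P=\bigoplus_{b\in B}\mathbb Zu_b\ \oplus\ \bigoplus_{b\in B}\mathbb ZA\,e_b\longrightarrow X_\tau,\qquad u_b\mapsto(b,0),\quad e_b\mapsto(0,b),$$
where $A$ fixes the $u_b$. It is a free abelian group. It is coflasque, because $P$ is a permutation module and $P^H\to X_\tau^H$ is onto for all $H$.

If $H$ has index $p$ in $A$, with basis $h_1,\dots,h_{d-1}$, then $N_H=\prod_j(h_j-1)^{p-1}$ in $\mathbb F_pA$. By the hypothesis on $d$, this element lies in $I^2$. Hence
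$$\mathbb ZA\,N_H\,e_b\subseteq L_\tau\qquad\text{whenever }[A:H]=p.\tag{7.1}$$

**Lemma 7.2.** *We have $\Sigma(L_\tau/p)\cong X_\tau\oplus\Sigma(\mathbb F_pA)^{(B)}$, and $\dim\Sigma(\mathbb F_pA)=d+1$.*

*Proof.* Write $L=L_\tau$. We have $pP/pL\cong X_\tau$, and projection onto the $e_b$-coordinates identifies $L/pP$ with $I^{(B)}$. This gives an exact sequence
$$0\to X_\tau\to\Sigma(L/p)\to\Sigma(\mathbb F_pA)^{(B)}.$$
It suffices to construct an equivariant section of the last map.

View group ring elements as functions on $A$. Then $\Sigma(\mathbb F_pA)$ consists of the functions with vanishing second differences, which are the affine functions. It has a basis consisting of the constant function $N_A$ and a basis $\chi_1,\dots,\chi_d$ of $\operatorname{Hom}(A,\mathbb F_p)$. The action is $g\chi_i=\chi_i-\chi_i(g)N_A$.

Lift $\chi_i$ to a function $\tilde\chi_i:A\to\mathbb Z$ that is constant on the cosets of $\ker\chi_i$. By (7.1), both $N_Ae_b$ and $\tilde\chi_ie_b$ lie in $L$. The function $g\tilde\chi_i-\tilde\chi_i+\tilde\chi_i(g)N_A$ is $p$ times an integer-valued function constant on those cosets. By (7.1) again, its product with $e_b$ lies in $pL$.

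So the assignments $N_A\mapsto N_Ae_b$ and $\chi_i\mapsto\tilde\chi_ie_b$ define the required section on the $b$-th summand. ∎

### Proof of part (2)

Write $A=G_1/G_0$ with $G_0\trianglelefteq G_1\le G$. For an $\mathbb F_pG$-module $D$, put $\Sigma'(D)=\Sigma(D^{G_0})$. This functor also commutes with direct sums.

Let $L'$ be obtained by inflating $L_\tau$ to $G_1$ and inducing to $G$. It is coflasque and free abelian, and it contains $L_\tau$ as a $G_1$-summand. By Lemma 7.2, $X_\tau$ is a summand of $\Sigma'(L'/p)$.

Take any $G$-extension $E_0/F_0$ of the desired characteristic. The group algebra $E_0[L']$, with the diagonal action, is a Laurent polynomial ring with unit group $E_0^\times\oplus L'$. Let $E_1$ be its fraction field. By Lemma 4.1, the projection onto $L'$ extends to $E_1^\times$. So $L'$ is a summand of $E_1^\times$.

Put $E=E_1(t_2,\dots,t_m)$, with $G$ fixing the $t_i$. The map $x\mapsto\{x,t_2,\dots,t_m\}$ is split, up to sign, by iterated residues. So $L'$ is a summand of $K_mE$, and $L'/p$ is a summand of $k_mE$.

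If $n$ is finite, then $L'/p$ is finite. By Lemma 7.1, it has an indecomposable summand $D$ such that $X_\tau$ is a summand of $\Sigma'(D)$. Then $\dim D\ge2n$, and $n$ can be arbitrarily large.

If $\tau$ is transcendental and $k_mE$ is a summand of $\bigoplus_jD_j$, then by Lemma 7.1 the infinite module $X_\tau$ embeds in some $\Sigma'(D_j)$. So that $D_j$ is infinite. ∎

### Proof of part (1)

If $S$ is cyclic, apply Theorem B. Otherwise $S$ has a quotient $S/S_0\cong(\mathbb Z/p)^2$. For odd $p$, part (2) applies, since a permutation module over $\mathbb F_p$ is a direct sum of finite modules.

Let $p=2$. Inflate $\Theta$ to $S$ and induce to $G$. By Theorem A, the result is a summand of some $\widehat K_mE$. If $k_mE$ were a summand of a permutation module, then taking $S_0$-invariants would make $\overline\Theta$ a summand of a permutation $\mathbb F_2[S/S_0]$-module.

By Step 1 of the proof of Theorem C, the equality $V_1\cap(V_2+V_3)=W$ holds for permutation modules, and hence for their summands. It fails for $\overline\Theta$, a contradiction. ∎

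### Proof of part (3)

Here $G=A$ and $d=2$. Let $\tau$ be quadratic over $\mathbb F_p$, and put $L=L_\tau$. By (7.1), for every subgroup $H\ne1$,
$$L^H=\bigoplus_bp\mathbb Z\,u_b\ \oplus\ \bigoplus_b\mathbb ZA\,N_He_b.$$
Thus $(L/p)^A=L^A/pL^A$ has dimension $4$. For every $H$ of order $p$, the image of $\operatorname{tr}_H^A$ in it is the same plane, spanned by the $N_Ae_b$.

The $e_b$-coordinates of an element of $L$ have augmentation divisible by $p$, and $N_Au_b=p^2u_b$. Hence $N_AL\subseteq pL^A$, so the transfer from the trivial subgroup has image zero. The system of transfer images is therefore independent of $\tau$, up to isomorphism.

Since $p$ is odd, there are quadratic elements $\tau,\tau'$ with different minimal polynomials. By Theorem A, there are $G$-extensions $E/F$ and $E'/F'$ of characteristic $p$ with
$$\widehat K_mE\cong(L_\tau\otimes\mathbb Z_p)\oplus\Phi_{\aleph_0},\qquad\widehat K_mE'\cong(L_{\tau'}\otimes\mathbb Z_p)\oplus\Phi_{\aleph_0}.$$
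Their systems of norm groups are isomorphic, by Proposition 3.1 and the computation above.

By Lemma 7.2, the four-dimensional module $X_\tau$ is a summand of $\Sigma(k_mE)$. On the other hand, $\Sigma(k_mE')$ is the direct sum of $X_{\tau'}$ and three-dimensional modules. By Lemma 7.1, it has no summand isomorphic to $X_\tau$. Hence $k_mE\not\cong k_mE'$. ∎
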